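\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Hu}{\mathrm{Hu}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\ord}{\mathrm{ord}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Hurwitz forms and discriminants]{Stability of Hurwitz forms and discriminants of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hurwitz form of every smooth complete intersection other than a quadric hypersurface is shown to be stable in the sense of geometric invariant theory.
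So is the dual hypersurface when the average degree of the equations is at least three, in particular for every smooth hypersurface of degree at least three.
The proofs use the slope of the $K$-energy, inversion of adjunction and the L\^e--Greuel formula.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $X\subset\PP^N$ be a smooth complex complete intersection of type $(d_1,\ldots,d_c)$, where $2\le d_1\le\cdots\le d_c$.
Unless stated otherwise, both $c$ and the dimension $n=N-c$ are positive.
We write $H$ for the hyperplane class and put
$$
	V:=H^0(\PP^N,\OO(1)),\quad
	D:=\prod_{j}d_j,\quad
	e:=\sum_{j}(d_j-1),\quad
	r:=n+1-e.
$$
Then $\deg X=D$ and $-K_X=rH$, and $X$ is a quadric hypersurface exactly when $e=1$.

We are concerned with three of the forms which Gelfand, Kapranov and Zelevinsky \cite{gkz94} associate with $X$.
Let $\Gr(p,V)$ be the Grassmannian of $p$-dimensional spaces of linear forms.
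\textit{The Chow form} $\Ch_X$ is the equation of the hypersurface in $\Gr(n+1,V)$ formed by the spaces having a common zero on $X$.
\textit{The Hurwitz form} $\Hu_X$ of \cite{sturmfels17} is the equation of the hypersurface in $\Gr(n,V)$ formed by the spaces which do not cut out $D$ reduced points on $X$.
\textit{The discriminant} $\Delta_X$ is the equation of the dual hypersurface $X^\vee\subset\Gr(1,V)$, which parametrizes the singular hyperplane sections.
Such a form is \textit{stable} if its $\SL(V)$-orbit is closed and its stabilizer is finite.

\begin{remark}\label{rem:hyperdiscriminant}
In Stiefel coordinates, $\Hu_X$ is the hyperdiscriminant of \cite{paul12}; see \cite{sturmfels17}.
If $n=1$, then $\Hu_X=\Delta_X$.
If $X$ is a quadric hypersurface, then none of the three forms is stable, because the stabilizers are infinite.
\end{remark}

The classical stability theorem in this setting concerns the Chow form.

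\begin{theorem}[Proposition 4.2 \cite{mfk94}]\label{thm:mumford}
The equation of a smooth hypersurface of degree at least three, which is its Chow form, is stable.
\end{theorem}

We consider the same problem for $\Hu_X$ and $\Delta_X$.
Theorem \ref{thm:mumford} cannot be applied to $X^\vee$, which is very singular already when $X$ is a smooth hypersurface \cite{di24}.
We prove the following two theorems.
Neither of them assumes that $X$ is general.

\begin{theorem}\label{thm:hurwitz}
If $X$ is a smooth complete intersection which is not a quadric hypersurface, then its Hurwitz form $\Hu_X$ is stable.
\end{theorem}

\begin{theorem}\label{thm:dual}
If $X$ is a smooth complete intersection with $d_1+\cdots+d_c\ge 3c$, then its discriminant $\Delta_X$ is stable.
In particular, the dual of a smooth hypersurface of degree at least three is a stable hypersurface.
\end{theorem}

Paul \cite{paul12b} took up the stability of discriminants for curves of genus at least two, as a counterpart of the theorems of Mumford and Gieseker on their Chow and Hilbert points.
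In arbitrary dimension, he observed in \cite{paul12} that $\Hu_X$ is stable if $\Ch_X$ is stable and the $K$-energy is bounded below.
With Theorem \ref{thm:mumford}, this gives Theorem \ref{thm:hurwitz} for K\"ahler--Einstein hypersurfaces.
To our knowledge, neither hypothesis is available in the literature for arbitrary smooth complete intersections.
Their Chow and Hilbert stability is studied in \cite{sano04,benoist14,hz22}, with partial results.
In the Fano case, $K$-stability is known for a general member of each type and is conjectured for all smooth members \cite{cdd26}.

We establish the first hypothesis as a step in the proof (Proposition \ref{prop:chow}).
We replace the second by an inequality between log discrepancies and vanishing orders of linear forms (Proposition \ref{prop:discrepancy}), which holds for every smooth Fano complete intersection.
We do not prove the $K$-stability conjecture.
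We also leave open the stability of $\Delta_X$ when $n\ge2$ and $\sum d_j<3c$, and that of the associated forms on $\Gr(p,V)$ for $1<p<n$.

Section \ref{sec:slope} reviews the weight formulas which we need and expresses the weight of $\Hu_X$ through the weight of $\Ch_X$ and log discrepancies (Corollary \ref{cor:hurwitzweight}).
In Section \ref{sec:proof}, we first estimate these two terms and deduce Theorem \ref{thm:hurwitz}.
We then bound the order of contact of $X^\vee$ with a line (Proposition \ref{prop:contact}) and deduce Theorem \ref{thm:dual}.

\section{Weights and slope formulas}\label{sec:slope}

This section collects the known results used in the proofs and specializes them to complete intersections.

\subsection{Weights}
Fix a basis $x_0,\ldots,x_N$ of $V$ and rational weights
$$
	w=(w_0,\ldots,w_N),\qquad w_0\ge\cdots\ge w_N.
$$
We put $H_i:=\{x_i=0\}$, and write $w^{(i)}$ for the vector $w$ with $w_i$ omitted.
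To the Pl\"ucker coordinate on $\Gr(p,V)$ indexed by $I\subset\{0,\ldots,N\}$, assign the indicator vector of $I$ as its weight.
A non-zero homogeneous element $F$ of the coordinate ring of $\Gr(p,V)$ then has a weight polytope $\mathcal{W}(F)\subset\mathbb{R}^{N+1}$.
We define
$$
	\wt(F,w):=\frac{1}{\deg F}\max\{\langle m,w\rangle\mid m\in\mathcal{W}(F)\},
$$
where the degree is taken in the Pl\"ucker coordinates.
Adding a constant $a$ to all $w_i$ adds $pa$ to $\wt(F,w)$.
By the Hilbert--Mumford criterion \cite{mfk94}, $F$ is stable if and only if $\wt(F,w)>0$ for every basis and every $w\ne0$ with $\sum w_i=0$.

The number $\wt(F,w)$ depends only on the filtration of $V$ by the subspaces $\langle x_i\mid w_i\ge a\rangle$ (Proposition 2.7 \cite{mfk94}).
Hence we may replace $x_i$ by a general linear combination of the $x_j$ with $w_j\ge w_i$.
In particular, we may always take $x_N$ to be a general linear form.

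For an effective cycle $Z$ of pure dimension, we put
$$
	S(Z,w):=\wt(\Ch_Z,w),\qquad S(\emptyset,w):=0.
$$
If $Z\subset H_i$, then $S(Z,w)$ equals the weight $S(Z,w^{(i)})$ computed in $H_i\simeq\PP^{N-1}$.
If no component of $Z$ lies in $H_i$, then the restriction of $\Ch_Z$ to the subspaces containing $x_i$ is $\Ch_{Z\cap H_i}$.
This restriction is equivariant for the diagonal torus, so
\begin{equation}\label{eq:section}
	S(Z,w)\ge w_i+S(Z\cap H_i,w^{(i)}).
\end{equation}

\subsection{Mumford's formula}\label{subsec:mumford}
After scaling, assume that $\rho_i:=w_0-w_i$ are integers.
Let $Z\subset\PP^N$ be smooth of pure dimension $k$, and let $t$ be the affine coordinate on $\PP^1$.
Let $\mathfrak{a}$ be the ideal sheaf on $Z\times\PP^1$ which is trivial over $t\neq0$ and is generated near $t=0$ by the $t^{\rho_i}x_i$.
Let $\mathcal{Z}\to Z\times\PP^1$ be its normalized blow-up, and write
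$$
	\mathfrak{a}\OO_{\mathcal{Z}}=\OO_{\mathcal{Z}}(-E),\qquad \LL:=H-E.
$$
Over $t\ne\infty$, the sections $t^{\rho_i}x_i$ generate $\LL$.
In particular, $\LL$ is nef on the central fiber $\mathcal{Z}_0$.

\begin{theorem}[Section 2 \cite{mumford77}]\label{thm:chowweight}
With the notation above,
$$
	S(Z,w)=(k+1)w_0+\frac{(\LL^{k+1})}{\deg Z}.
$$
\end{theorem}

By the projection formula, the intersection number can be computed on any proper birational model of $Z\times\PP^1$ on which $\mathfrak{a}$ becomes invertible.

\subsection{The slope of the $K$-energy}
Apply the construction of Subsection \ref{subsec:mumford} to $X$, and call the resulting model $\mathcal{X}$.
Write $\mathcal{X}_0=\sum_j b_jE_j$ with $E_j$ prime, and put
$$
	v_j:=b_j^{-1}\ord_{E_j}|_{\CC(X)},\qquad
	m_j:=\frac{b_j(E_j\cdot\LL^n)}{D}.
$$
Then $m_j\ge0$ and $\sum m_j=1$.
By Section 4 of \cite{bhj17}, each $v_j$ is divisorial or trivial, and the relative logarithmic canonical divisor is
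\begin{equation}\label{eq:logcanonical}
	K^{\log}_{\mathcal{X}/\PP^1}=K_X+\sum_j b_jA_X(v_j)E_j.
\end{equation}
Here $A_X\ge0$ is the log discrepancy, and we omit pull-backs from the notation.

Let $\omega_t\in c_1(H)$ be the Fubini--Study form on $X$ in the coordinates $t^{\rho_i}x_i$.
Let $\mathcal{M}$ be the $K$-energy.
We normalize it so that its derivative at $\omega$ in the direction $(\sqrt{-1}/2\pi)\partial\bar\partial\psi$ is $-D^{-1}\int_X\psi(\mathrm{Scal}(\omega)-\bar{s})\omega^n$, where $\bar{s}=-n(K_X\cdot H^{n-1})/D$.
The next two formulas hold for every smooth linearly normal variety of degree $D\ge2$.

\begin{theorem}[Theorem B \cite{paul12}]\label{thm:paul}
We have
$$
	\lim_{t\to0}\frac{\mathcal{M}(\omega_t)}{\log|t|^{-2}}
	=\frac{\deg\Hu_X}{D}\Big(\wt(\Hu_X,w)-\frac{n}{n+1}S(X,w)\Big).
$$
\end{theorem}

\begin{theorem}[\cite{bhj19}]\label{thm:bhj}
We have
$$
	\lim_{t\to0}\frac{\mathcal{M}(\omega_t)}{\log|t|^{-2}}
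	=\frac{(K^{\log}_{\mathcal{X}/\PP^1}\cdot\LL^n)}{D}+\frac{\bar{s}\,(\LL^{n+1})}{(n+1)D}.
$$
\end{theorem}

Equating the right hand sides determines the weight of $\Hu_X$.
Sano \cite{sano23} used this technique to compute the weight polytopes of the Hurwitz forms of smooth toric varieties.

\subsection{Complete intersection case}
For a valuation $v$ on $X$ and $x\in V$, we define $v(x)$ by trivializing $\OO(1)$ at the center of $v$.
Put
$$
	\varphi_j:=\max_i\,\big(w_i-v_j(x_i)\big),
$$
so that $E=\sum_j b_j(w_0-\varphi_j)E_j$.

\begin{corollary}\label{cor:hurwitzweight}
For a smooth complete intersection $X$, we have
\begin{equation}\label{eq:hurwitzweight}
	e\,\wt(\Hu_X,w)=(e-1)S(X,w)+\sum_j m_j\big(A_X(v_j)+r\varphi_j\big)
\end{equation}
and
\begin{equation}\label{eq:ij}
	\sum_j m_j\varphi_j\le\frac{S(X,w)}{n+1}.
\end{equation}
\end{corollary}

\begin{proof}
We have $\bar{s}=nr$ and $K_X=-r(\LL+E)$.
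By (\ref{eq:logcanonical}) and Theorem \ref{thm:chowweight}, the right hand side in Theorem \ref{thm:bhj} equals
\begin{multline*}
	\sum_j m_j\big(A_X(v_j)-r(w_0-\varphi_j)\big)-\frac{r(\LL^{n+1})}{(n+1)D}\\
	=\sum_j m_j\big(A_X(v_j)+r\varphi_j\big)-\frac{r}{n+1}S(X,w).
\end{multline*}
By \cite{sturmfels17}, $\deg\Hu_X=2D+2g-2$, where $g$ is the sectional genus.
Since $2g-2=D(e-2)$, this degree is $De$.
Now (\ref{eq:hurwitzweight}) follows from Theorem \ref{thm:paul} and the identity $en-r=(n+1)(e-1)$.

Since $(H^{n+1})=0$ on $\mathcal{X}$, we have
$$
	-(\LL^{n+1})=\sum_{k=0}^n(E\cdot\LL^k\cdot H^{n-k}).
$$
As $E$ is supported in a fiber, the Hodge index theorem gives $(E^2\cdot\LL^k\cdot H^{n-1-k})\le0$ (see Section 6 \cite{bhj17}).
Hence the summands are non-decreasing in $k$, and $-(\LL^{n+1})\le(n+1)(E\cdot\LL^n)$.
This is (\ref{eq:ij}).
\end{proof}

We also need some standard facts on sections of $X$.
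The bundle $\mathcal{P}$ of first jets of $\OO_X(1)$ fits into the exact sequence
$$
	0\to\bigoplus_{j}\OO_X(1-d_j)\to V\otimes\OO_X\to\mathcal{P}\to0.
$$
Hence the polar degrees of $X$ are
\begin{equation}\label{eq:polar}
	\delta_k:=\big(c_k(\mathcal{P})\cdot H^{n-k}\big)=D\,h_k(d_1-1,\ldots,d_c-1),
\end{equation}
where $h_k$ is the complete symmetric polynomial of degree $k$.
The conormal variety $W_X\subset X\times\Gr(1,V)$ consists of the pairs $(p,[\eta])$ such that the first jet of $\eta$ vanishes at $p$.
It is a $\PP^{c-1}$-bundle over $X$.

\begin{lemma}\label{lem:sections}
Let $X$ be a smooth complete intersection.
\begin{enumerate}
\item The map $W_X\to X^\vee$ is finite and birational, and $\deg\Delta_X=\delta_n$.
In particular, each hyperplane section of $X$ has only finitely many singular points.
\item If $x_N$ is general, then $X\cap H_0\cap H_N$ is a smooth complete intersection of the same type in $\PP^{N-2}$.
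It is empty when $n=1$.
\item There is a smooth complete intersection $Y$ of type $(d_2,\ldots,d_c)$ such that $X\in|\OO_Y(d_1)|$.
This holds also for $n=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map in (1) is finite because $\bigoplus\OO_X(d_j-1)$ is ample.
Its general fiber is a linear space by biduality, so it is birational, and the degree of its image is $\delta_n$; see \cite{gkz94}.
Assertion (2) follows from (1) and Bertini's theorem.

For (3), let $f_1,\ldots,f_c$ be the equations of $X$.
Define $Y$ by $f_j+g_jf_1=0$ for $j\ge2$, where $g_j$ is a general form of degree $d_j-d_1$.
Then $Y\cap\{f_1=0\}=X$, so $Y$ is smooth along $X$.
Over $\{f_1\ne0\}$, the total space of the family parametrized by $(g_j)$ is an affine bundle.
Generic smoothness shows that $Y\setminus X$ is smooth of dimension $n+1$.
\end{proof}

\section{Proofs}\label{sec:proof}

We estimate the two terms of (\ref{eq:hurwitzweight}) separately, and then prove Theorems \ref{thm:hurwitz} and \ref{thm:dual}.

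\subsection{The Chow weight of a smooth divisor}
The Chow weights of a variety and of a divisor on it are related by a B\'ezout formula \cite{ps04}.
For a smooth divisor, we bound the correction term in this formula.

\begin{proposition}\label{prop:divisor}
Let $Y\subset\PP^N$ be a smooth variety of dimension $n+1\ge1$, and let $X\in|\OO_Y(d)|$ be smooth.
If $x_N$ is general, then
$$
	S(X,w)\ge\frac{1}{d}\big(S(Y,w)-w_0\big)+\Big(1-\frac1d\Big)S(Y\cap H_N,w^{(N)}).
$$
\end{proposition}

\begin{proof}
Let $\mathcal{Y}$, $E$ and $\LL$ be obtained from $Y$ as in Subsection \ref{subsec:mumford}.
They depend only on the filtration of $V$.
Write the pull-back of $X\times\PP^1$ to $\mathcal{Y}$ as $\mathcal{X}'+G$, where $\mathcal{X}'$ is the strict transform and $G$ is supported on $\mathcal{Y}_0$.
We claim that
\begin{equation}\label{eq:rees}
	\ord_B(G)\le\ord_B(E)
\end{equation}
for every component $B$ of $\mathcal{Y}_0$ with $(B\cdot\LL^{n+1})>0$.

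Let $y$ be the generic point of the image of $B$ in $Y$.
If $y\notin X$, then $\ord_B(G)=0$.
Otherwise, take a local equation $f$ of $X$ at $y$, so that $\ord_B(G)=\ord_B(f)$.
Since $X$ is smooth, there is a regular vector field $\partial$ near $y$ with $\partial f=1$.
We extend it by $\partial t=0$.
Trivialize $\OO(1)$ near $y$ and put $g_i:=t^{\rho_i}x_i$.
Choose $g$ among the $g_i$ with $\ord_B(g)=\ord_B(E)$.

The ratios $g_i/g$ define a generically finite map on $B$.
So there are $n+1$ of them, say $u_1,\ldots,u_{n+1}$, which restrict to a transcendence basis of $\CC(B)$.
Then $dt/t,du_1,\ldots,du_{n+1}$ is a basis of $\Omega^1_{\mathcal{Y}}(\log B)$ at the generic point of $B$.
Therefore
$$
	\frac{df}{f}=\alpha_0\frac{dt}{t}+\sum_{k\ge1}\alpha_k\,du_k,\qquad\ord_B(\alpha_k)\ge0.
$$
Contraction with $\partial$ gives $1/f=\sum_{k\ge1}\alpha_k\,\partial u_k$.
Since the functions $\partial g_i$ are regular and
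$$
	\partial(g_i/g)=\frac{\partial g_i-(g_i/g)\,\partial g}{g},
$$
we have $\ord_B(\partial u_k)\ge-\ord_B(g)$.
Hence $\ord_B(f)\le\ord_B(g)$, which is (\ref{eq:rees}).

The remaining components of $\mathcal{Y}_0$ have zero intersection with $\LL^{n+1}$.
Thus
\begin{align*}
	(\mathcal{X}'\cdot\LL^{n+1})
	&=\big((dH-G)\cdot\LL^{n+1}\big)\\
	&\ge\big((dH-E)\cdot\LL^{n+1}\big)
	=(\LL^{n+2})+(d-1)(H\cdot\LL^{n+1}).
\end{align*}
The general hyperplane $H_N$ contains the image of no component of $\mathcal{Y}_0$.
So the class $H$ is represented by the strict transform of $(Y\cap H_N)\times\PP^1$.
Divide by $\deg X=d\deg Y$ and apply Theorem \ref{thm:chowweight} to $X$, $Y$ and $Y\cap H_N$.
This gives the assertion.
\end{proof}

\subsection{Positivity of the Chow weight}

\begin{proposition}\label{prop:chow}
Let $X$ be a smooth complete intersection, where we allow $n=0$ and $c=0$.
If $\sum w_i=0$, then $S(X,w)\ge0$.
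The inequality is strict if $n\ge1$, $e\ge2$ and $w\ne0$.
\end{proposition}

\begin{proof}
We use induction on $N+c$.
If $c=0$, then $S(X,w)=\sum w_i=0$.
Let $c\ge1$ and $d:=d_1$.
Take $Y$ as in Lemma \ref{lem:sections}\,(3), and then take $x_N$ general.

Suppose first that $n=0$.
The finite set $Y\cap H_N$ does not meet $H_0$, so its weight is at least $w_0$ by (\ref{eq:section}).
Proposition \ref{prop:divisor} gives
\begin{equation}\label{eq:up}
	S(X,w)\ge\frac1d S(Y,w)+\Big(1-\frac2d\Big)w_0.
\end{equation}
The right hand side is non-negative by induction, since $w_0\ge0$.

Now let $n\ge1$.
Put $\sigma:=w_0+w_N$ and $w':=(w_1,\ldots,w_{N-1})$.
The entries of $w'$ have average $-\sigma/(N-1)$.
Let $X'$ and $Y'$ be the intersections of $X$ and $Y$ with $H_0\cap H_N$.
By Lemma \ref{lem:sections}\,(2) and the induction hypothesis,
$$
	S(X',w')\ge-\frac{(n-1)\sigma}{N-1},\qquad
	S(Y',w')\ge-\frac{n\sigma}{N-1}.
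$$
If $\sigma>0$, then two applications of (\ref{eq:section}) give
$$
	S(X,w)\ge\sigma+S(X',w')\ge\frac{c\sigma}{N-1}>0.
$$
If $\sigma\le0$, then (\ref{eq:section}) gives
$$
	S(Y\cap H_N,w^{(N)})\ge w_0+S(Y',w')\ge w_0.
$$
So (\ref{eq:up}) holds again, and $S(X,w)\ge0$.
For $w\ne0$ we have $w_0>0$.
Hence the right hand side of (\ref{eq:up}) is positive if $d\ge3$.
It is also positive if $d=2$ and $e\ge3$, by the induction hypothesis for $Y$.

It remains to prove that $\Ch_X$ is stable for the type $(2,2)$.
In suitable coordinates, $X$ is given by $\sum x_i^2=\sum\lambda_ix_i^2=0$ with distinct $\lambda_i$.
No $n+1$ of these coordinates have a common zero on $X$.
So, in this basis, $S(X,w)$ is the sum of the $n+1$ largest weights, and $\Ch_X$ is stable for the diagonal torus $T\subset\SL(V)$.

The finite group of sign changes in $T$ fixes $\Ch_X^2$, and its centralizer is $T$.
Luna's criterion \cite{luna75} states that a vector fixed by a finite subgroup has a closed orbit if its orbit under the centralizer is closed.
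Hence the orbit of $\Ch_X^2$ is closed.
The identity component of its stabilizer fixes the vertices of the $N+1$ singular quadrics containing $X$.
It therefore lies in $T$, and is trivial by $T$-stability.
Thus $\Ch_X^2$ is stable, and so is $\Ch_X$.
\end{proof}

\subsection{Log discrepancies and linear forms}
The next proposition says that the basis type divisors of $|H|$ have log canonical threshold at least $r$.
For $r\le2$, we bound the length of a zero-dimensional non-klt locus by Nadel vanishing, as in \cite{zhuang20}.

\begin{proposition}\label{prop:discrepancy}
Let $X$ be a smooth complete intersection with $r\ge1$.
For every basis $x_0,\ldots,x_N$ of $V$ and every divisorial valuation $v$ on $X$,
$$
	A_X(v)\ge\frac{r}{N+1}\sum_{i=0}^N v(x_i).
$$
\end{proposition}

\begin{proof}
We use induction on $n$.
Put $a_i:=v(x_i)$, and let $\bar{a}$ be the average of the $a_i$.
Order the basis so that $a_0\ge\cdots\ge a_N$.
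Then $a_N=0$, and replacing $x_N$ by a general linear form does not change the $a_i$.

\smallskip
\noindent\textit{Case 1: $a_0\le2\bar{a}$.}
Let $p$ be a general point of the center of $v$.
Among the $N$ functions $x_i/x_N$ with $i<N$, choose $n$ whose differentials at $p$ are independent.
The corresponding divisors $H_i\cap X$ have simple normal crossings near $p$.
So $A_X(v)$ is at least the sum of the corresponding $a_i$.
We have omitted $c$ of the indices $i<N$, and hence
$$
	A_X(v)\ge(N+1)\bar{a}-ca_0\ge(N+1-2c)\bar{a}\ge r\bar{a}.
$$

\smallskip
\noindent\textit{Case 2: $a_0>2\bar{a}$ and $r\le2$.}
It is enough to show that $(X,\frac r2Z)$ is log canonical, where $Z:=X\cap H_0$.
Let $0<\gamma<1$ be rational.
By Lemma \ref{lem:sections}\,(1), the multiplier ideal $\mathcal{J}(\gamma Z)$ has finite colength.
Nadel vanishing \cite{lazarsfeld04} gives
$$
	H^1\big(X,\mathcal{J}(\gamma Z)\otimes\OO_X(K_X+H)\big)=0.
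$$
So this colength is at most $h^0(X,\OO_X(1-r))$.
For $r=2$, we get $\mathcal{J}(\gamma Z)=\OO_X$.
For $r=1$, the colength is at most one.
The subadditivity theorem \cite{lazarsfeld04} gives $\mathcal{J}(\gamma Z)\subset\mathcal{J}(\gamma Z/2)^2$, and hence $\mathcal{J}(\gamma Z/2)=\OO_X$.
In both cases, we conclude by letting $\gamma\to1$.

\smallskip
\noindent\textit{Case 3: $a_0>2\bar{a}$ and $r\ge3$.}
Then $n\ge3$, and $X':=X\cap H_0\cap H_N$ is a smooth complete intersection with $-K_{X'}=(r-2)H$.
Put
$$
	\theta:=\frac{r-2}{N-1}\le1,\qquad\Theta:=\theta(H_1+\cdots+H_{N-1}).
$$
By induction, $(X',\Theta|_{X'})$ is log canonical.
Since $K_{X'}+\Theta|_{X'}\sim_{\mathbb{Q}}0$, the affine cone over this pair is log canonical (Lemma 3.1 \cite{kollar13}).

The cones over $X'\subset X\cap H_N\subset X$ are normal, and each is a Cartier divisor in the next.
By inversion of adjunction \cite{kawakita07}, a pair $(C,C'+\Gamma)$ with $C'$ normal and Cartier is log canonical near $C'$ if $(C',\Gamma|_{C'})$ is log canonical.
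We apply this twice, noting that a cone which is log canonical near its vertex is log canonical everywhere.
It follows that $(X,(H_0+H_N+\Theta)|_X)$ is log canonical.
Therefore
\[
	A_X(v)\ge(1-\theta)a_0+\theta(N+1)\bar{a}\ge\big(2+\theta(N-1)\big)\bar{a}=r\bar{a}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:hurwitz}}
Let $w\ne0$ satisfy $\sum w_i=0$.
Since $e\ge2$, Proposition \ref{prop:chow} gives $S(X,w)>0$.

Suppose that $r\ge1$.
A maximum is at least the average, so
$$
	\varphi_j\ge-\frac{1}{N+1}\sum_i v_j(x_i).
$$
Proposition \ref{prop:discrepancy} implies $A_X(v_j)+r\varphi_j\ge0$.
This also holds if $v_j$ is trivial, since then $\varphi_j=w_0$.
By (\ref{eq:hurwitzweight}),
$$
	\wt(\Hu_X,w)\ge\frac{e-1}{e}\,S(X,w)>0.
$$

Suppose that $r\le0$.
Then (\ref{eq:hurwitzweight}), (\ref{eq:ij}) and $A_X(v_j)\ge0$ give
$$
	\wt(\Hu_X,w)\ge\frac1e\Big(e-1+\frac{r}{n+1}\Big)S(X,w)=\frac{n}{n+1}\,S(X,w)>0.
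$$
In both cases, $\Hu_X$ is stable by the Hilbert--Mumford criterion.
\qed

\subsection{Proof of Theorem \ref{thm:dual}}
We write $\mu$ for the Milnor number.
Let $f$ and $g$ be germs of functions on a smooth variety such that $\{f=0\}$ and $\{f=g=0\}$ are complete intersections with at most isolated singularities.
The L\^e--Greuel formula \cite{le74,greuel75} states that
\begin{equation}\label{eq:legreuel}
	\mu(f=0)+\mu(f=g=0)=\dim_{\CC}\OO/(f,\,df\wedge dg).
\end{equation}
This is also the number of critical points of $g$, counted with multiplicity, on the Milnor fiber of $f$.

The multiplicity of $X^\vee$ at a point is the total Milnor number of the corresponding hyperplane section \cite{dimca86}.
We need a bound which also covers lines tangent to $X^\vee$.

\begin{proposition}\label{prop:contact}
Let $n\ge2$.
Let $\eta,\xi\in V$ be linearly independent, and assume that $X\cap\{\xi=0\}$ is smooth.
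Then
$$
	\ord_{s=0}\,\Delta_X(\eta+s\xi)\le\delta_{n-1}.
$$
The inequality is strict if $\xi$ vanishes at no singular point of $Z:=X\cap\{\eta=0\}$.
\end{proposition}

\begin{proof}
Let $o$ be the order in question.
If $Z$ is smooth, then $o=0$.
So assume that the finite set $\Sigma$ of singular points of $Z$ is non-empty, and take a general $\zeta\in V$.

For $p\in\Sigma$, let $\xi_p$ be the member of the pencil $\langle\xi,\zeta\rangle$ vanishing at $p$.
It is either $\xi$ or a general linear form vanishing at $p$.
In both cases, $X\cap\{\xi_p=0\}$ is a smooth complete intersection.
By Lemma \ref{lem:sections}\,(1), the numbers
$$
	\mu_p:=\mu(Z,p),\qquad\mu_p':=\mu(Z\cap\{\xi_p=0\},p)
$$
are finite.
They are positive, because the first jet of $\eta$ vanishes at $p$.

We first show that
\begin{equation}\label{eq:order}
	o=\sum_{p\in\Sigma}\mu_p+\sum_{p\in\Sigma,\ \xi(p)=0}\mu_p'.
\end{equation}
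The line $\langle\eta,\xi\rangle$ is not contained in $X^\vee$, the variety $W_X$ is smooth, and $W_X\to X^\vee$ is finite and birational.
By the projection formula, $o$ is the length of the part over $[\eta]$ of the preimage of this line in $W_X$.
Take local coordinates $z_1,\ldots,z_n$ centered at $p\in\Sigma$, trivialize $\OO(1)$, and put $F(z,s):=\eta(z)+s\xi(z)$.
The contribution of $p$ is the colength of $(F,\partial F/\partial z_1,\ldots,\partial F/\partial z_n)$.

If $\xi(p)\ne0$, then $\{F=0\}$ is smooth.
If $\xi(p)=0$, then we can take $z_1=\xi$ and write
$$
	F=\eta(0,z_2,\ldots,z_n)+z_1\big(s+u(z)\big),\qquad u(0)=0.
$$
Using $s+u(z)$ as a coordinate, we see that $\mu(F=0)=\mu_p'$.
Now (\ref{eq:legreuel}) for the pair $(F,s)$ gives (\ref{eq:order}).

Next we show that
\begin{equation}\label{eq:class}
	\sum_{p\in\Sigma}(\mu_p+\mu_p')\le\delta_{n-1}.
\end{equation}
For small $t\ne0$, the section $Z_t:=X\cap\{\eta=t\zeta\}$ is smooth.
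By (\ref{eq:legreuel}), the function $\xi/\zeta$ on $Z_t$ has $\mu_p+\mu_p'$ critical points near $p$.
Its critical scheme is an open subscheme of the preimage of the line $\langle\xi,\zeta\rangle$ in $W_{Z_t}$.
This line is not contained in $Z_t^\vee$, because $Z_t\cap\{\zeta=0\}=Z\cap\{\zeta=0\}$ is smooth.
So the preimage has length $\deg Z_t^\vee$.
By Lemma \ref{lem:sections}\,(1) and (\ref{eq:polar}), this degree is $\delta_{n-1}$, which proves (\ref{eq:class}).

Both assertions follow from (\ref{eq:order}) and (\ref{eq:class}).
\end{proof}

\begin{lemma}\label{lem:numerical}
Put $k:=\lceil n/2\rceil$ and $\kappa:=(k+1)/(N+1)$.
If $\sum d_j\ge3c$, then $\delta_{n-1}\le\kappa\delta_n$.
\end{lemma}

\begin{proof}
We evaluate all symmetric polynomials at $y_j=d_j-1$.
We have
$$
	\frac{\partial h_n}{\partial y_j}=\sum_{l=0}^{n-1}y_j^l\,h_{n-1-l},\qquad
	\sum_j\frac{\partial h_n}{\partial y_j}=(n+c-1)h_{n-1}.
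$$
By the first identity, the partial derivatives are ordered in the same way as the $y_j$.
Euler's identity and Chebyshev's sum inequality give
$$
	nh_n=\sum_j y_j\frac{\partial h_n}{\partial y_j}\ge\frac ec(N-1)h_{n-1}\ge2(N-1)h_{n-1}.
$$
Since $N\ge n+1$, we obtain
\[
	\frac{\delta_{n-1}}{\delta_n}\le\frac{n}{2(N-1)}\le\frac{n+2}{2(N+1)}\le\kappa.\qedhere
\]
\end{proof}

We now prove Theorem \ref{thm:dual}.
For $n=1$, it is contained in Theorem \ref{thm:hurwitz} by Remark \ref{rem:hyperdiscriminant}.
Let $n\ge2$, and let $w\ne0$ satisfy $\sum w_i=0$.

The linear system spanned by $x_0,\ldots,x_{N-k}$ has dimension $N-k$, and its base locus $\Lambda$ has dimension $k-1$.
By Bertini's theorem, the section of $X$ by a general member is smooth outside $\Lambda$.
The hyperplanes tangent to $X$ at some point of $\Lambda$ form a set of dimension at most $(k-1)+(c-1)$.
This is less than $N-k$, because $2k\le n+1$.
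So the general member cuts $X$ smoothly, and we may take it as $x_{N-k}$.

Let $o$ be the order of $\Delta_X(x_0+sx_{N-k})$ at $s=0$.
Then the polynomial $\Delta_X(\sum u_ix_i)$ contains the monomial $u_0^{\delta_n-o}u_{N-k}^{o}$.
Proposition \ref{prop:contact} and Lemma \ref{lem:numerical} give $o\le\kappa\delta_n$.
Hence
\begin{equation}\label{eq:final}
\begin{split}
	\wt(\Delta_X,w)
	&\ge w_0-\frac{o}{\delta_n}(w_0-w_{N-k})\\
	&\ge(1-\kappa)w_0+\kappa w_{N-k}
	\ge\frac{1}{N+1}\sum_i w_i=0.
\end{split}
\end{equation}
The last inequality is strict unless
$$
	w_0=\cdots=w_{N-k-1}>w_{N-k}=\cdots=w_N.
$$
In that case, we may take $x_{N-k}$ to be a general element of $V$.
Then $o<\delta_{n-1}$ by Proposition \ref{prop:contact}, and the second inequality in (\ref{eq:final}) is strict.
Thus $\wt(\Delta_X,w)>0$ in all cases, and $\Delta_X$ is stable.
\qed

\begin{thebibliography}{99}

\bibitem{benoist14}
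O.~Benoist, \textit{Quelques espaces de modules d'intersections compl\`etes lisses qui sont quasi-projectifs}, J. Eur. Math. Soc. \textbf{16} (2014), 1749--1774.

\bibitem{bhj17}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \textit{Uniform K-stability, Duistermaat--Heckman measures and singularities of pairs}, Ann. Inst. Fourier \textbf{67} (2017), 743--841.

\bibitem{bhj19}
S.~Boucksom, T.~Hisamoto and M.~Jonsson, \textit{Uniform K-stability and asymptotics of energy functionals in K\"ahler geometry}, J. Eur. Math. Soc. \textbf{21} (2019), 2905--2944.

\bibitem{cdd26}
L.~Campo, K.~DeVleming and T.~Duarte Guerreiro, \textit{K-stability of complete intersections}, arXiv:2608.09293.

\bibitem{dimca86}
A.~Dimca, \textit{Milnor numbers and multiplicities of dual varieties}, Rev. Roumaine Math. Pures Appl. \textbf{31} (1986), 535--538.

\bibitem{di24}
A.~Dimca and G.~Ilardi, \textit{On the duals of smooth projective complex hypersurfaces}, Publ. Mat. \textbf{68} (2024), 431--438.

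\bibitem{gkz94}
I.~M.~Gelfand, M.~M.~Kapranov and A.~V.~Zelevinsky, \textit{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{greuel75}
G.-M.~Greuel, \textit{Der Gau\ss--Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten}, Math. Ann. \textbf{214} (1975), 235--266.

\bibitem{hz22}
M.~Hattori and A.~Zanardini, \textit{On the GIT stability of linear systems of hypersurfaces in projective space}, arXiv:2212.09364.

\bibitem{kawakita07}
M.~Kawakita, \textit{Inversion of adjunction on log canonicity}, Invent. Math. \textbf{167} (2007), 129--133.

\bibitem{kollar13}
J.~Koll\'ar, \textit{Singularities of the minimal model program}, Cambridge University Press, 2013.

\bibitem{lazarsfeld04}
R.~Lazarsfeld, \textit{Positivity in algebraic geometry II}, Springer, 2004.

\bibitem{le74}
L\^e D\~ung Tr\'ang, \textit{Calculation of Milnor number of isolated singularity of complete intersection}, Funct. Anal. Appl. \textbf{8} (1974), 127--131.

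\bibitem{luna75}
D.~Luna, \textit{Adh\'erences d'orbite et invariants}, Invent. Math. \textbf{29} (1975), 231--238.

\bibitem{mumford77}
D.~Mumford, \textit{Stability of projective varieties}, Enseign. Math. \textbf{23} (1977), 39--110.

\bibitem{mfk94}
D.~Mumford, J.~Fogarty and F.~Kirwan, \textit{Geometric invariant theory}, third edition, Springer, 1994.

\bibitem{paul12}
S.~T.~Paul, \textit{Hyperdiscriminant polytopes, Chow polytopes, and Mabuchi energy asymptotics}, Ann. of Math. \textbf{175} (2012), 255--296.

\bibitem{paul12b}
S.~T.~Paul, \textit{The discriminant of a space curve is stable}, arXiv:1206.6708.

\bibitem{ps04}
P.~Philippon and M.~Sombra, \textit{Quelques aspects diophantiens des vari\'et\'es toriques projectives}, arXiv:math/0411084.

\bibitem{sano04}
Y.~Sano, \textit{On stability criterion of complete intersections}, J. Geom. Anal. \textbf{14} (2004), 533--544.

\bibitem{sano23}
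Y.~Sano, \textit{Weight polytopes and energy functionals of toric varieties}, arXiv preprint, 2023.

\bibitem{sturmfels17}
B.~Sturmfels, \textit{The Hurwitz form of a projective variety}, J. Symbolic Comput. \textbf{79} (2017), 186--196.

\bibitem{zhuang20}
Z.~Zhuang, \textit{Birational superrigidity and K-stability of Fano complete intersections of index 1}, with an appendix by Z.~Zhuang and C.~Stibitz, Duke Math. J. \textbf{169} (2020), 2205--2229.

\end{thebibliography}

\end{document}
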